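\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\newcommand{\msc}{m_{sc}}
\newcommand{\tmsc}{\widetilde m_{sc}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of the Strong Local Semicircle Law\\
for Generalized Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $N\times N$ hermitian or symmetric random matrix with independent,
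centered, subexponentially decaying entries. Suppose that the variances are
$O(1/N)$ and form a doubly stochastic matrix with a spectral gap. The strong local
semicircle law of Erd\H os, Yau and Yin says that the Stieltjes transform of the
spectrum at $E+i\eta$ is within $(N\eta)^{-1}$ of that of the semicircle law, up to
logarithmic factors, both in the bulk and at the edges. We give a short
self-contained proof of this theorem, including its bounds on the Green function
entries, on the extreme eigenvalues and on the exceptional probabilities.
The fluctuation averaging lemma and the self-improving iteration are replaced by
one first moment computation, in which only one row of $H$ is removed at a time.
We also derive the rigidity of the eigenvalues.
\end{abstract}

\section{Introduction}

Wigner's semicircle law describes the eigenvalue density of a large random matrix
on intervals of fixed length. A local semicircle law extends this description to
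intervals that contain only slightly more than a bounded number of eigenvalues.
Such laws were proved by Erd\H os, Schlein and Yau \cite{ESY}, and were extended to
non-constant variances in \cite{EYY0}. The optimal form, valid up to the spectral
edges, is the {\it strong local semicircle law} of Erd\H os, Yau and Yin
\cite{EYY}. It implies the rigidity of the eigenvalues, and it is the usual
starting point for proofs of universality.

The proof in \cite{EYY} has three steps.
{\it Step 1. A weak local law, from Schur's formula and a continuity argument.
Step 2. Fluctuation averaging: a high moment bound which shows that the errors in
Schur's formula largely cancel when they are summed.
Step 3. An iteration that improves the exponent of the weak law until it is
optimal.}
Most of the work is in Step 2, which rests on a graphical expansion.

This scheme has been simplified several times. The proofs in \cite{EKYY,BK} keep
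the three steps, and organize Step 2 as an expansion of the $p$-th moment in minors
with up to $p$ rows removed. For identically distributed entries, Cacciapuoti,
Maltsev and Schlein \cite{CMS} and G\"otze, Naumov and Tikhomirov \cite{GT,GNT}
estimate high moments of the error in the self-consistent equation directly.
Lee and Schnelli \cite{LS} and He, Knowles and Rosenthal \cite{HKR} estimate such
moments recursively by a cumulant expansion. There are also dynamical proofs.
The one in \cite{SW} gives a weak law in the bulk for a class of smooth
distributions, and the zigzag strategy \cite{Er} alternates a stochastic flow with
a Green function comparison.

In this paper we estimate the tail probability of the Stieltjes transform $m$
instead of its moments. We outline the argument, ignoring logarithmic factors.
Let $P(u)=u^2+zu+1$, where $z=E+i\eta$. One root of $P$ is the semicircle value
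$\msc$. Schur's formula gives
\begin{equation}\label{outline}
 P(m)=-\frac mN\sum_k Z_k+O(\Psi^2),\qquad \Psi^2\approx\frac{\im m}{N\eta},
\end{equation}
where $Z_k=O(\Psi)$ has mean zero with respect to the $k$-th column of $H$.
We multiply \eqref{outline} by $\chi(m)/P(m)$, where the cutoff $\chi$ vanishes near
the two roots of $P$, and we take the expectation. The left side becomes a tail
probability. In the $k$-th term on the right we move $m$ by $O(\Psi/(N\eta))$ to a
point that does not depend on the $k$-th column, after which this term has mean
zero. Every error is a multiple of $\Psi^2/|P(m)|$. The second root of $P$ lies in
the lower half plane, so $|P(m)|\ge|m-\msc|\im m$, and the unknown quantity $\im m$
cancels from this ratio. As a result, the probability that $m$ is far from both
roots is halved each time the distance is increased by about $(N\eta)^{-1}$.

This simplifies the proof in four ways.
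\begin{enumerate}
\item There is no expansion of high moments of the Green function, either in minors
or in cumulants. Step 2 is replaced by Lemma \ref{key}, whose proof takes about a
page.
\item Step 3 is not needed. The control parameter $\Psi$ stays random, and the
optimal bound follows at once from the a priori information that the $G_{kk}$ are
within a small constant of $\msc$.
\item The variance profile enters the stability analysis through one $\ell^2$
estimate, which is the same in the bulk and at the edges.
\item The argument works for $|E|\le N$ and for $\eta$ up to $N$. Hence neither an
initial estimate at large $\eta$ nor a separate bound on $\|H\|$ by the moment
method is required.
\end{enumerate}
Apart from elementary facts on resolvents and on the semicircle law, the only
result that we quote is Burkholder's martingale inequality.

The closest earlier argument is the Stein-type method of \cite{GT,GNT}. We take from
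it the idea of testing the self-consistent equation against a function of $m$, and
of comparing this function with one that is independent of a given row.
The test function there is $\overline{P(m)}|P(m)|^{p-2}$, and the argument also
requires moment bounds on $G_{kk}$ and $\im G_{kk}$. Moments of $P(m)$ are the
central object in \cite{CMS,LS,BMP} as well, and the position of the second root is
used in \cite{CMS}. Concentration was derived from Stein identities by Chatterjee
\cite{Ch}. Halving a tail probability by successive cutoffs is the classical way of
deriving concentration from a Poincar\'e inequality \cite{GM}. Section
\ref{sec:apriori} is a reduced form of the standard Step 1 of \cite{EYY0,EYY,EKYY},
with a passage from $\ell^2$ to $\ell^\infty$ as in \cite{AEK}. To our knowledge,
the test function $\chi/P$ and the resulting direct proof of the optimal tail bound
are new.

\section{Main results}

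Let $H=(h_{ij})$ be a hermitian $N\times N$ matrix; real symmetric matrices are a
special case. The entries $h_{ij}$, $i\le j$, are independent, with $\E h_{ij}=0$
and $\E|h_{ij}|^2=\sigma_{ij}^2$. We impose the conditions of \cite{EYY} on the
matrix $B=(\sigma_{ij}^2)$. The positive constants $\delta_\pm$, $C_0$ and
$\vartheta$ below do not depend on $N$.
\begin{description}
\item[(A)] $\sum_i\sigma_{ij}^2=1$ for every $j$.
\item[(B)] The eigenvalue $1$ of $B$ is simple, and all other eigenvalues lie in
$[-1+\delta_-,1-\delta_+]$.
\item[(C)] $\sigma_{ij}^2\le C_0/N$ for all $i,j$.
\end{description}
We also assume that
\begin{equation}\label{subexp}
 \P(|h_{ij}|>x\sigma_{ij})\le\vartheta^{-1}\exp(-x^\vartheta),\qquad x\ge1 .
\end{equation}
For $z=E+i\eta$ with $\eta>0$, put
\[
 G=(H-z)^{-1},\qquad m=\frac1N\Tr G,\qquad
 \msc=\int\frac{\varrho_{sc}(x)}{x-z}\,\rd x,\qquad
 \varrho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+},
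\]
and
\[
 \Lambda=|m-\msc|,\qquad \Lambda_d=\max_k|G_{kk}-\msc|,\qquad
 \Lambda_o=\max_{i\ne k}|G_{ik}|.
\]
The eigenvalues of $H$ are denoted by $\lambda_1\le\dots\le\lambda_N$.

\begin{theorem}[Strong local semicircle law]\label{main}
Assume {\bf (A)}, {\bf (B)}, {\bf (C)} and \eqref{subexp}. There are constants
$A_0>1$, $0<\phi<1$ and $N_0$, depending only on $\vartheta,\delta_\pm,C_0$, with the
following property. Let $N\ge N_0$,
\begin{equation}\label{Lrange}
 A_0\le L\le\frac{\log(10N)}{10\log\log N},
\end{equation}
and
$\bS_L=\{E+i\eta:\ |E|\le5,\ N^{-1}(\log N)^{10L}<\eta\le10\}$.
Then, with probability at least $1-\exp[-(\log N)^{\phi L}]$, the following three
statements hold.

(i) For all $z\in\bS_L$,
\[
 \Lambda(z)<\frac{(\log N)^{4L}}{N\eta}.
\]

(ii) For all $z\in\bS_L$,
\[
 \Lambda_d(z)+\Lambda_o(z)<(\log N)^{4L}\sqrt{\frac{\im\msc(z)}{N\eta}}
 +\frac{(\log N)^{4L}}{N\eta}.
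\]

(iii) $\max_j|\lambda_j|<2+N^{-2/3}(\log N)^{9L}$.
\end{theorem}

This contains Theorem 2.1 of \cite{EYY}, which is the case $L\ge A_0\log\log N$.
We make no attempt to optimize the powers of $\log N$. For identically distributed
entries, much better powers are obtained in \cite{CMS,GNT,GNTT}, and the last two
papers assume only slightly more than four moments. The results of \cite{EKYY,HKR}
cover more general models, and are stated with factors $N^\varepsilon$ and
polynomially small probabilities.

Let $\fn(E)=N^{-1}\#\{j:\lambda_j\le E\}$ and
$n_{sc}(E)=\int_{-\infty}^E\varrho_{sc}$. Define $\gamma_j\in[-2,2]$ by
$n_{sc}(\gamma_j)=j/N$, and put $\hat\jmath=\min(j,N-j+1)$. For completeness we also
deduce Theorem 2.2 of \cite{EYY}. The applications to universality given in that
paper are not discussed here.

\begin{theorem}[Rigidity of eigenvalues]\label{rigid}
In the setting of Theorem \ref{main}, with probability at least
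$1-\exp[-(\log N)^{\phi L}]$,
\[
 \sup_{|E|\le5}|\fn(E)-n_{sc}(E)|<\frac{(\log N)^L}{N}
 \qquad\text{and}\qquad
 |\lambda_j-\gamma_j|<(\log N)^L\,\hat\jmath^{\,-1/3}N^{-2/3}\quad\text{for all }j.
\]
\end{theorem}

Throughout the proofs we use the notation
\[
 K=(\log N)^{L/30},\qquad \delta=\min\{\delta_-,\delta_+,1\},\qquad
 \bD=\{E+i\eta:\ |E|\le N,\ K^{20}/N\le\eta\le N\}.
\]
We will take $A_0\ge30$. Then \eqref{Lrange} gives $\log N\le K\le N^{1/100}$, and
$\bS_L\subset\bD$. The positive constants $C,c$, the constants in $O(\cdot)$ and the
threshold for $N$ depend only on $\vartheta,\delta_\pm,C_0$. In particular, any such
constant $C$ is smaller than $K$ for large $N$.

An event has {\it high probability} if its complement has probability at most
$N^C\exp(-K^c)$. This property is preserved by intersections of polynomially many
events. It suffices to prove both theorems with high probability. Indeed, if $c\le1$
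is the final constant and $A_0=120/c$, then $K^{c/2}\ge(\log N)^2$. Hence
$N^C\exp(-K^c)\le\exp(-K^{c/2})$, and we can take $\phi=c/60$.

\section{A priori bound on the diagonal entries}\label{sec:apriori}

The goal of this section is the following crude estimate.

\begin{proposition}\label{apriori}
With high probability, $\Lambda_d(z)\le\delta/4$ for all $z\in\bD$. More precisely,
this holds on the event $\Omega$ of Lemma \ref{good} below.
\end{proposition}

\subsection{Notation and identities}

The polynomial $P(u)=u^2+zu+1$ has the roots $\msc$ and $\tmsc=-z-\msc=1/\msc$, and
$|\msc|\le1$. The distance between the roots is $|z^2-4|^{1/2}$, which increases
with $\eta$. Let
\[
 d(u)=\min\{|u-\msc|,\,|u-\tmsc|\}.
\]
Since $|P(u)|$ is the product of the distances from $u$ to the two roots, and since
$\im\tmsc\le-\eta$, we have
\begin{equation}\label{roots}
 |P(u)|\ge d(u)\max\big\{d(u),\tfrac12|z^2-4|^{1/2}\big\},\qquad
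 |m-\tmsc|\ge\eta+\im m .
\end{equation}

Let $\bh_k$ be the $k$-th column of $H$, and let $H^{(k)}$ be the minor with the
$k$-th row and column removed. Let $G^{(k)}$ be the resolvent of $H^{(k)}$, extended
by zeros to an $N\times N$ matrix, and put $m^{(k)}=N^{-1}\Tr G^{(k)}$. Define
\[
 b_k=z+\sum_j\sigma_{jk}^2G^{(k)}_{jj},\qquad
 Z_k=\bh_k^*G^{(k)}\bh_k-\sum_j\sigma_{jk}^2G^{(k)}_{jj}-h_{kk}.
\]
Then $b_k$ is a function of $H^{(k)}$, and $\E[Z_k\,|\,H^{(k)}]=0$.
Block inversion (Schur's formula) gives
\begin{equation}\label{schur}
 -\frac1{G_{kk}}=b_k+Z_k,\qquad
 G_{ik}=-G_{kk}(G^{(k)}\bh_k)_i\ \ (i\ne k),\qquad
 G_{ij}=G^{(k)}_{ij}+\frac{G_{ik}G_{kj}}{G_{kk}} .
\end{equation}
The last identity holds for all $i,j$. The spectral theorem gives the Ward identity
\begin{equation}\label{ward}
 \sum_j|G_{ij}|^2=\sum_j|G_{ji}|^2=\frac{\im G_{ii}}\eta,
\end{equation}
and the same identity for $G^{(k)}$. We write a prime for $\partial_z$, so that
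$G'=G^2$. By \eqref{schur} and \eqref{ward},
\begin{equation}\label{trace}
 m-m^{(k)}=\frac{G_{kk}'}{NG_{kk}},\qquad |m-m^{(k)}|\le\frac1{N\eta}.
\end{equation}
Our control parameter is the random variable $\Psi>0$ defined by
\begin{equation}\label{Psi}
 \Psi^2=\frac1{N\eta}\Big(\eta+\im m+\frac1{N\eta}\Big).
\end{equation}
For every realization of $H$, it follows from \eqref{ward} and \eqref{trace} that
\begin{equation}\label{Psilow}
 \Psi\ge N^{-1/2},\qquad \Psi\ge\frac1{N\eta},\qquad
 \frac1N\|G^{(k)}\|_{\HS}=\sqrt{\frac{\im m^{(k)}}{N\eta}}\le\Psi,
\end{equation}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\subsection{The good event}

Burkholder's inequality \cite[Theorem 3.2]{Bu}, combined with Minkowski's
inequality, states that martingale differences $\xi_j$ satisfy
\begin{equation}\label{burk}
 \Big\|\sum_j\xi_j\Big\|_p\le Cp\Big(\sum_j\|\xi_j\|_p^2\Big)^{1/2},\qquad p\ge2,
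\end{equation}
with a universal constant $C$. Here $\|\cdot\|_p$ is the $L^p(\P)$ norm.

\begin{lemma}\label{good}
There is an event $\Omega$ of high probability on which $\|H\|\le N$ and, for all
$z\in\bD$ and all $i,k$,
\begin{equation}\label{goodest}
 |Z_k|\le K\Psi,\qquad |Z_k'|\le\frac{K\Psi}\eta,\qquad
 |(G^{(k)}\bh_k)_i|\le K\sqrt{\frac{\eta+\im G^{(k)}_{ii}}{N\eta}}.
\end{equation}
Moreover, $\E|Z_k|^2\le CN$ for $z\in\bD$.
\end{lemma}

\begin{proof}
Fix $k$ and write $h_j=h_{jk}$. These variables are independent, and
$\|h_j\|_p\le Cp^CN^{-1/2}$ by {\bf (C)} and \eqref{subexp}. For a deterministic
vector $a$ and matrix $M$ we claim that
\begin{equation}\label{lde}
 \Big\|\sum_ja_jh_j\Big\|_p\le\frac{Cp^C}{\sqrt N}\Big(\sum_j|a_j|^2\Big)^{1/2},
 \qquad
 \Big\|\bh_k^*M\bh_k-\sum_j\sigma_{jk}^2M_{jj}\Big\|_p\le\frac{Cp^C}N\|M\|_{\HS}.
\end{equation}
The first bound is immediate from \eqref{burk}. The centered quadratic form is the
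sum over $j$ of the martingale differences
\[
 M_{jj}(|h_j|^2-\sigma_{jk}^2)+\bar h_j\sum_{i<j}M_{ji}h_i+h_j\sum_{i<j}M_{ij}\bar h_i .
\]
Estimating the inner sums by the first bound and applying \eqref{burk} gives the
second bound.

Now fix $z\in\bD$ and condition on $H^{(k)}$. We apply \eqref{lde} with $M=G^{(k)}$,
with $M=(G^{(k)})^2$, and with $a$ the $i$-th row of $G^{(k)}$. Use Markov's
inequality with $p=K^c$ for a small $c$, and then \eqref{ward}, \eqref{Psilow} and
$\|(G^{(k)})^2\|_{\HS}\le\|G^{(k)}\|_{\HS}/\eta$. This shows that \eqref{goodest}
holds at $z$ with high probability, even with $K/2$ in place of $K$.
The case $p=2$ gives $\E|Z_k|^2\le C/N+C/(N\eta^2)\le CN$.

By \eqref{subexp}, $\max_{i,j}|h_{ij}|\le1$ with high probability. On this event
$\|H\|\le N$, both sides of each inequality in \eqref{goodest} are $N^C$-Lipschitz on
$\bD$, and the right sides are at least $N^{-2}$. A union bound over a net of
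polynomial size in $\bD$ completes the proof.
\end{proof}

\subsection{The self-consistent equation}

For $a\in\C^N$ we write $[a]=N^{-1}\sum_ka_k$.

\begin{lemma}\label{self}
On $\Omega$, at every $z\in\bD$ where $\Lambda_d\le\delta/4$, we have
$\Psi\le2K^{-10}$ and
\begin{align}
 \max_k|G_{kk}-m|+|P(m)|&\le CK\Psi,\label{first}\\
 \big|P(m)+m[Z]\big|&\le CK^2\Psi^2,\label{second}\\
 \Lambda_o&\le K^2\Psi.\label{off}
\end{align}
\end{lemma}

\begin{proof}
The hypothesis gives $|G_{kk}|,|m|\le1+\delta/4$ and
$|z+m|\ge|\tmsc|-\delta/4\ge1-\delta/4$. The bound on $\Psi$ follows, because $N$ and
$N\eta$ are at least $K^{20}$.

Put $v_k=G_{kk}-m$, so that $[v]=0$, and $r_k=\sum_j\sigma_{jk}^2G_{jk}G_{kj}$.
By {\bf (C)} and \eqref{ward}, $|r_k|\le C_0\im G_{kk}/(N\eta)$. Hence
$|r_k|\le C\Psi$ and $|[r]|\le C\Psi^2$. The first and third identities in
\eqref{schur}, together with {\bf (A)}, give
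\begin{equation}\label{sce}
 P(m)+(z+m)v_k=1+(z+m)G_{kk}=-G_{kk}(Bv)_k-G_{kk}Z_k+r_k .
\end{equation}
We use the norm $\|a\|=[|a|^2]^{1/2}$. The vector $(z+m)v$ is the orthogonal
projection of the right side of \eqref{sce} onto the vectors with zero average.
Since $\|Bv\|\le(1-\delta)\|v\|$ by {\bf (B)}, we obtain
\[
 (1-\delta/4)\|v\|\le(1+\delta/4)(1-\delta)\|v\|+CK\Psi .
\]
Thus $\|v\|\le CK\Psi$, and $|(Bv)_k|\le C_0\|v\|\le CK\Psi$ by {\bf (C)}.
The right side of \eqref{sce} is therefore $O(K\Psi)$ for each $k$. Its average is
$P(m)$, and \eqref{first} follows. Writing $G_{kk}=m+v_k$ in this average and using
$[Bv]=0$, we get
\[
 P(m)+m[Z]=-\frac1N\sum_kv_k\big((Bv)_k+Z_k\big)+[r]=O(K^2\Psi^2),
\]
which is \eqref{second}. Finally, for $i\ne k$, \eqref{schur}, \eqref{goodest} and
\eqref{first} give
\[
 |G_{ik}|^2\le\frac{K^2|G_{kk}|^2}{N\eta}
 \Big(\eta+\im G_{ii}+\frac{\Lambda_o^2}{|G_{kk}|}\Big)
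 \le CK^3\Psi^2+CK^{-18}\Lambda_o^2 .
\]
Taking the maximum over $i\ne k$ proves \eqref{off}.
\end{proof}

\subsection{Choice of the root and proof of Proposition \ref{apriori}}

\begin{lemma}\label{branch}
Fix $E$ and $0<\eta_0\le N$, and let $t(\eta)$ be nonincreasing. If
$d(m)\le t(\eta)$ for all $\eta\in[\eta_0,N]$, then $\Lambda\le3t(\eta)$ for all
$\eta\in[\eta_0,N]$.
\end{lemma}

\begin{proof}
If $|\msc-\tmsc|\le2t$ at $\eta$, then $\Lambda\le d(m)+2t\le3t$ there. Otherwise
$|\msc-\tmsc|>2t$ on all of $[\eta,N]$, by monotonicity. Then $m$ is never
equidistant from the two roots on this interval. At its upper end $m$ is closer to
$\msc$, since there $\Lambda\le2/N$ and $|m-\tmsc|\ge N$. By continuity the same is
true at $\eta$, so $\Lambda=d(m)\le t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Work on $\Omega$ and fix $|E|\le N$. At $\eta=N$ we have $\Lambda_d\le2/N$. Let
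$\eta_0\ge K^{20}/N$ be minimal such that $\Lambda_d\le\delta/4$ on $[\eta_0,N]$.
On this interval $d(m)^2\le|P(m)|\le CK^{-9}$, by \eqref{roots} and Lemma \ref{self}.
Lemma \ref{branch} with $t=K^{-4}$ and \eqref{first} then give
$\Lambda_d\le3K^{-4}+CK^{-9}<\delta/4$ at $\eta_0$. By continuity,
$\eta_0=K^{20}/N$.
\end{proof}

\medskip
From now on, the conclusions of Lemma \ref{self} and the bound $|G_{kk}|\le2$ are
available on $\Omega$ for all $z\in\bD$.

\section{The optimal error bound}\label{sec:optimal}

The following lemma takes the place of both fluctuation averaging and the
iteration. It is proved in Section \ref{sec:key}.

\begin{lemma}\label{key}
Fix $z\in\bD$ and a number $s$ with $K^{-2}(N\eta)^{-1}\le s\le1$. Suppose that, for
every realization of $H$,
\begin{equation}\label{hyp}
 d(m)\ge s\qquad\Longrightarrow\qquad
 \Big(1+\frac1{N\eta s}\Big)\frac{\Psi^2}{|P(m)|}\le K^{-3}.
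\end{equation}
Then $d(m)\le Ks$ with high probability, uniformly in $z$ and $s$.
\end{lemma}

Condition \eqref{hyp} is an elementary inequality for the complex number $m$.
We verify it for two choices of $s$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $z\in\bD$ and take $s=K^4/(N\eta)$. If $d(m)\ge s$, then \eqref{roots} and
\eqref{Psi} give
\[
 \Psi^2\le\frac{2|m-\tmsc|}{N\eta},\qquad |P(m)|\ge s\,|m-\tmsc| .
\]
Hence $\Psi^2/|P(m)|\le2K^{-4}$, and \eqref{hyp} holds. By Lemma \ref{key},
$d(m)\le K^5/(N\eta)$ with high probability. The functions $m$, $\msc$ and $\tmsc$
are $2N^2$-Lipschitz on $\bD$. A union bound over an $N^{-10}$-net therefore gives
$d(m)\le2K^5/(N\eta)$ on all of $\bD$. By Lemma \ref{branch}, with high probability,
\begin{equation}\label{avg}
 \Lambda(z)\le\frac{K^6}{N\eta}\qquad\text{for all }z\in\bD .
\end{equation}
Since $(\log N)^{4L}=K^{120}$, this proves (i).

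(ii) On $\bS_L$ we have $\im\msc=\eta\int|x-z|^{-2}\varrho_{sc}(x)\,\rd x\ge c\eta$.
So \eqref{avg} implies
\[
 \Psi\le C\sqrt{\frac{\im\msc}{N\eta}}+\frac{CK^3}{N\eta}.
\]
By \eqref{first} and \eqref{off}, $\Lambda_d+\Lambda_o\le\Lambda+2K^2\Psi$ on
$\Omega$, and (ii) follows.

(iii) As in \cite{EYY}, we exclude eigenvalues by showing that $\im m$ is much smaller
than $(N\eta)^{-1}$. Take
\[
 \eta=N^{-2/3},\qquad \kappa=K^{16}N^{-2/3},\qquad s=\frac1{K^2N\eta},\qquad
 2+\kappa\le|E|\le N .
\]
Then $z\in\bD$ and $\sqrt\kappa=K^8/(N\eta)$. From
$\varrho_{sc}(x)\le\sqrt{2-|x|}$ on $[-2,2]$ we get
\[
 \eta+\im\msc\le\eta+\eta\int_0^\infty\frac{2\sqrt y\,\rd y}{(\kappa+y)^2}
 \le\frac{C\eta}{\sqrt\kappa}=\frac C{K^8N\eta}\le s .
\]
Whichever root is nearer to $m$, this and \eqref{roots} give
\begin{equation}\label{imm}
 \eta+\im m\le d(m)+s .
\end{equation}
If $d(m)\ge s$, it follows that $\Psi^2\le3K^2d(m)/(N\eta)$. Since
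$|z^2-4|\ge4\kappa$, \eqref{roots} also gives $|P(m)|\ge d(m)K^8/(N\eta)$. The
expression in \eqref{hyp} is thus at most $3(1+K^2)K^{-6}\le K^{-3}$.
By Lemma \ref{key} and \eqref{imm}, with high probability,
\[
 \im m\le(K+1)s<\frac1{2N\eta}.
\]
An eigenvalue in $[E-\eta,E+\eta]$ would force $\im m\ge1/(2N\eta)$, so there is none.
We cover the set $\{2+\kappa\le|x|\le N\}$ by at most $N^2$ such intervals and recall
that $\|H\|\le N$ on $\Omega$. Hence, with high probability,
\begin{equation}\label{norm}
 \max_j|\lambda_j|<2+K^{16}N^{-2/3},
\end{equation}
which implies (iii).
\end{proof}

\section{Location of the eigenvalues}

The passage from the local law to rigidity is deterministic and standard. We use a
variant of Pleijel's formula \cite{Pl}.

\begin{proof}[Proof of Theorem \ref{rigid}]
Assume \eqref{avg} and \eqref{norm}. Let $|E|\le6$, with $E$ not an eigenvalue.
Since $\int_0^\infty a(a^2+\eta^2)^{-1}\rd\eta=\frac\pi2\operatorname{sgn}a$,
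\[
 n_{sc}(E)-\fn(E)=\frac1\pi\int_0^\infty\re(m-\msc)(E+i\eta)\,\rd\eta .
\]
Put $\eta_0=K^{20}/N$. The range $[\eta_0,N]$ contributes $O(K^7/N)$ by \eqref{avg}.
The range $\eta\ge N$ contributes $O(1/N)$, because both measures are supported in
$[-3,3]$ and so $\Lambda\le6/\eta^2$. For the remaining range we use
\[
 \int_0^{\eta_0}\frac{a\,\rd\eta}{a^2+\eta^2}=\arctan\frac{\eta_0}a
 =\frac{a\eta_0}{a^2+\eta_0^2}+O\Big(\frac{\eta_0^2}{a^2+\eta_0^2}\Big).
\]
Averaging over $a=\lambda_j-E$ gives
$|\int_0^{\eta_0}\re m\,\rd\eta|\le C\eta_0|m(E+i\eta_0)|\le C\eta_0$. The same bound
holds for $\msc$, as $|\msc|\le1$. Thus $|\fn(E)-n_{sc}(E)|\le K^{21}/N$. Taking
one-sided limits, we obtain this bound for both $\fn(E)$ and $\fn(E-)$ at every
$|E|\le5$. Since $(\log N)^L=K^{30}$, the first claim is proved.

From $\fn(\lambda_j-)<j/N\le\fn(\lambda_j)$ we now get
$|n_{sc}(\lambda_j)-j/N|\le K^{21}/N$. Let $x_j$ be the point of $[-2,2]$ nearest to
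$\lambda_j$, and put $\Delta=|x_j-\gamma_j|$. The function $\varrho_{sc}$ is concave
on $[-2,2]$, so its integral between $x_j$ and $\gamma_j$ is at least $\Delta/2$
times its maximum there. Evaluating it at the midpoint and at $\gamma_j$ gives
\[
 \frac{K^{21}}N\ge c\,\Delta\max\Big\{\Delta^{1/2},
 \Big(\frac{\hat\jmath-1}N\Big)^{1/3}\Big\}.
\]
Hence $\Delta\le CK^{21}\hat\jmath^{\,-1/3}N^{-2/3}$. If $\lambda_j\ne x_j$, then
$n_{sc}(\lambda_j)\in\{0,1\}$ and so $\hat\jmath\le2K^{21}$. In that case \eqref{norm}
gives $|\lambda_j-x_j|\le CK^{23}\hat\jmath^{\,-1/3}N^{-2/3}$. This proves the second
claim.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec:key}

The proof uses only the results of Section \ref{sec:apriori}.

\subsection{Removing one column}

By \eqref{schur} and \eqref{trace},
\[
 m=m^{(k)}-\frac1N\,\frac{b_k'+Z_k'}{b_k+Z_k}.
\]
We drop the fluctuating terms and define
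\[
 \widehat m_k=m^{(k)}-\frac1N\,\frac{b_k'}{b_k}.
\]
This is well defined since $\im b_k\ge\eta$, and it is a function of $H^{(k)}$ alone.
Subtracting,
\[
 m-\widehat m_k=\frac{G_{kk}}N\Big(Z_k'-\frac{b_k'}{b_k}Z_k\Big).
\]
By \eqref{ward},
$|b_k'|\le1+\eta^{-1}\sum_j\sigma_{jk}^2\im G^{(k)}_{jj}=\im b_k/\eta\le|b_k|/\eta$.
Therefore \eqref{goodest} and $\Psi\le2K^{-10}$ give
\begin{equation}\label{close}
 |m-\widehat m_k|\le\frac{4K\Psi}{N\eta}\le\frac s2\qquad\text{on }\Omega .
\end{equation}

\subsection{The test function}

For an integer $n\ge1$ and $u\in\C$, define
\[
 \chi_n(u)=\min\Big\{1,\Big(\frac{d(u)}s-2n\Big)_+\Big\},\qquad
 f_n(u)=\frac{u\,\chi_n(u)}{P(u)},\qquad
 \Xi_n=\{d(m)>(2n-1)s\},
\]
where $f_n=0$ at the roots of $P$. The function $\chi_n$ is $s^{-1}$-Lipschitz, and
\begin{equation}\label{sandwich}
 \one(\Xi_{n+1})\le\chi_n(m)\le\one(\Xi_n).
\end{equation}
Since $|u|\le|u-\msc|+1$ and $s\ge N^{-3}$, we have
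$\sup|f_n|\le s^{-1}+s^{-2}\le2N^6$.

We claim that, on $\Omega$,
\begin{equation}\label{lip}
 |f_n(m)-f_n(\widehat m_k)|\le\frac{C|m-\widehat m_k|}{s\,|P(m)|}\,\one(\Xi_n).
\end{equation}
Here and below, expressions containing $\one(\Xi_n)$ are zero outside $\Xi_n$.
Outside $\Xi_n$, both $f_n(m)$ and $f_n(\widehat m_k)$ vanish, by \eqref{close}.
On $\Xi_n$, both roots are at distance at least $s$ from $m$. Comparing the two linear
factors of $P$ and using \eqref{close}, we get
$P(m)/P(\widehat m_k)=1+O(|m-\widehat m_k|/s)$. Since $|m|\le2$ and $s\le1$, the
values of the numerator $u\chi_n(u)$ at the two points are bounded by $3$ and differ
by $O(|m-\widehat m_k|/s)$. This proves \eqref{lip}.

\subsection{Halving the tail}

Multiplying \eqref{second} by $\chi_n(m)/P(m)$, we find that on $\Omega$
\[
 \Big|\chi_n(m)+\frac1N\sum_kZ_kf_n(m)\Big|\le\frac{CK^2\Psi^2}{|P(m)|}\,\one(\Xi_n).
\]
We replace $f_n(m)$ by $f_n(\widehat m_k)$ in the $k$-th term. By $|Z_k|\le K\Psi$,
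\eqref{close}, \eqref{lip} and the hypothesis \eqref{hyp}, on $\Omega$,
\begin{equation}\label{pointwise}
 \Big|\chi_n(m)+\frac1N\sum_kZ_kf_n(\widehat m_k)\Big|
 \le CK^2\Big(1+\frac1{N\eta s}\Big)\frac{\Psi^2}{|P(m)|}\,\one(\Xi_n)
 \le\frac12\,\one(\Xi_n).
\end{equation}
Now $\E[Z_kf_n(\widehat m_k)]=0$, because $f_n(\widehat m_k)$ is a bounded function
of $H^{(k)}$. By the Cauchy--Schwarz inequality and Lemma \ref{good},
\[
 \big|\E[\one(\Omega)Z_kf_n(\widehat m_k)]\big|
 =\big|\E[\one(\Omega^c)Z_kf_n(\widehat m_k)]\big|
 \le CN^{13/2}\,\P(\Omega^c)^{1/2}.
\]
Integrating \eqref{pointwise} over $\Omega$ and using \eqref{sandwich}, we conclude
that
\[
 \P(\Xi_{n+1})\le\frac12\,\P(\Xi_n)+N^7\,\P(\Omega^c)^{1/2},\qquad n\ge1 .
\]
Hence $\P(\Xi_{n+1})\le2^{-n}+2N^7\P(\Omega^c)^{1/2}$. For
$n=\lfloor(K-1)/2\rfloor$, the event $\Xi_{n+1}$ contains $\{d(m)>Ks\}$, and this
bound is at most $N^C\exp(-K^c)$. The proof of Lemma \ref{key} is complete. \qed

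\end{document}
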